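\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}{\operatorname{Av}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Smooth asymptotics for intermediate complex structure limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Ricci-flat K\"ahler metrics on Calabi-Yau hypersurfaces which degenerate to an intermediate complex structure limit. On a region of almost full volume we prove that they converge smoothly to the generalized Calabi ansatz, with no stretching of the base. They have an asymptotic expansion to all orders, and are torus invariant up to a power of the degeneration parameter. This improves the $C^0$ convergence theorem of Li and Tosatti, extends it to polarizations for which the K\"ahler class of the fibers varies, and gives the coisotropic fibrations that they asked for.
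\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $X_t$, $0<|t|\ll1$, be a polarized degeneration of Calabi-Yau $n$-folds, with Yau's Ricci-flat metrics \cite{Ya}. Their behavior as $t\to0$ is governed by the dimension $m$ of the essential skeleton. The case $m=n$ is the subject of the SYZ conjecture, whose metric version on the generic region follows from work of Li \cite{Li3,Li4} and Blum-Liu \cite{BL}. There the collapsing fibers are tori. They can be unwrapped, and Savin's theorem \cite{Sa} then turns convergence of potentials into smooth convergence.

When $0<m<n$ one speaks of an \emph{intermediate complex structure limit}. The expected picture has three scales: a real $m$-dimensional base of size $1$, a Calabi-Yau $(n-m)$-fold $E$ of size $|\log|t||^{-1/2}$, and an $m$-torus of size $|\log|t||^{-1}$. In general $E$ cannot be unwrapped, and its curvature blows up. For $m=1$, certain families were described by gluing in \cite{HSVZ,SZ}. For all $m$, Li \cite{Li2} proved uniform convergence of potentials for a large class of hypersurfaces. Li-Tosatti \cite{LT} then proved that, on the generic region of these hypersurfaces, the metrics converge in $C^0$ to the generalized Calabi ansatz (cf.\ \cite{CL}).

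The derivative bounds in \cite{LT} hold after stretching the base, so every base derivative costs a factor $|\log|t||^{1/2}$. For holomorphic fibrations of a fixed manifold the analogous stretched bounds are in \cite{TZ}. Removing the loss there required the asymptotic expansions of Hein-Tosatti \cite{HT} and, for the K\"ahler-Ricci flow, of Hein-Lee-Tosatti \cite{HLT}. It is pointed out in \cite[Remark 1.5]{LT} that the method of that paper does not reach estimates of this strength. Our goal is to obtain them for degenerations of the complex structure.

\subsection{Setup}\label{setup}
Fix $0<m<n$ and put $d=n-m$. Let $M^{n+1}$ be a Fano manifold with ample line bundles $L,L_0,\dots,L_m$ such that $\sum L_i=-K_M$. Let $F_i\in H^0(L_i)$ and $F\in H^0(-K_M)$ define smooth divisors meeting transversally. Set
\[
X_t=\{F_0\cdots F_m=tF\},\qquad E=\{F_0=\dots=F_m=0\}.
\]
Then $E$ is a connected $d$-fold with trivial canonical bundle. We denote by $\nu$ its Calabi-Yau probability measure, and by $w$ its points. We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\ve=(2|\log|t||)^{-1}$. Fix a K\"ahler form $\theta\in c_1(L)$ on $M$, and let
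\[
\omega_t=\ve\theta+dd^c\vp_t
\]
be the Ricci-flat metric on $X_t$. Fix Hermitian metrics on the $L_i$, with curvatures $\theta_i$, such that $|F_i|\le1$ and $|F|\le 1$. Put $x_i=\ve\log|F_i|^2\le0$. On $X_t$ we have $\sum x_i=-1+\ve\log|F|^2$, and the essential skeleton is the simplex $\Delta=\{x_i\le0,\ \sum x_i=-1\}$.

The set $\Sigma=\{p\in[0,\infty)^{m+1}:\min p_i=0\}$ maps bijectively to $\R^{m+1}/\R(1,\dots,1)$, which is the space of differentials of affine functions on $\Delta$. Define
\[
L_p=L-\sum p_iL_i,\qquad W(p)=L_p^d\cdot E,\qquad \Delta^\vee=\{p\in\Sigma: L_p\text{ is ample}\}.
\]
Let $\Delta_i^\vee\subset\Delta^\vee$ be the chamber where $p_j>0$ for all $j\ne i$. We assume throughout that
\begin{equation}\label{H}
W(p)=0\quad\text{whenever }p\in\Sigma\text{ and }L_p\text{ is nef but not ample.}\tag{H}
\end{equation}
This is automatic in the setting of \cite{Li2,LT}, where every $L_i$ is a multiple of $L$. It holds for all choices of $L$ and $L_i$ on $M=\mathbb P^a\times\mathbb P^b$ with $a,b\ge m+2$. It also holds for the threefolds in $\mathbb P^1\times\mathbb P^3$ with $L_0=\mathcal O(1,1)$, $L_1=\mathcal O(1,3)$ and $L=\mathcal O(a,b)$, $a>b$. In the last example $E$ is a K3 surface, and the ray of $L_p|_E$ moves with $p$.

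Let $u$ be the convex function on $\Delta$ whose gradient transports normalized Lebesgue measure to the normalization of $W\,dp$ on $\Delta^\vee$. Let $\cR_i$ be the open set where $u$ is smooth, $D^2u>0$ and $\nabla u\in\Delta_i^\vee$. The union of the $\cR_i$ has full measure (Lemma \ref{OT}). On $\cR_i$ we use the $m$ coordinates $(x_j)_{j\neq i}$, again denoted by $x$, and we have
\begin{equation}\label{rma}
W(\nabla u)\det D^2u=\kappa:=m!\int_{\Delta^\vee}W\,dp.
\end{equation}

For a smoothly bounded open set $B\Subset\cR_i$, let $U_t(B)\subset X_t$ be the set where $(x_j)_{j\ne i}\in B$. Finite unions of these sets carry an arbitrarily large fraction of the volume, and form the \emph{generic region}. Lemma \ref{chart} identifies $U_t(B)$ with $B\times Y$, where $Y\to E$ is the unit $T^m$-bundle of $(L_j|_E)_{j\ne i}$. \emph{All $C^l$ norms refer to a fixed metric on $B\times Y$.}

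For $p\in\Delta^\vee$, let $\omega_p=\theta-\sum p_j\theta_j+dd^c\gamma_p$ be the Ricci-flat metric on $E$, with $\int\gamma_p\,\nu=0$. The ansatz is
\[
\omega_t^\natural=\ve\theta+dd^c\big(u(x)+\ve\gamma_{\nabla u(x)}(w)\big).
\]
It is uniformly equivalent to the metric for which the coframe $(\partial x_j,\sqrt\ve\,dw_a)$ is unitary. The first question below is the analog of the problem solved in \cite{HT,HLT}. The second is raised in \cite[Remark 1.4]{LT}.

\begin{ques}\label{q1}
Do the coefficients of $\omega_t-\omega_t^\natural$ in this coframe tend to zero in $C^l(B\times Y)$ for all $l$? Is there an expansion to all orders?
\end{ques}

\begin{ques}\label{q2}
Does the generic region of $(X_t,\omega_t)$ admit a coisotropic fibration?
\end{ques}

\subsection{Main result}
\begin{thm}\label{main}
Both questions have an affirmative answer. More precisely, after subtracting constants from $\vp_t$, on $U_t(B)$ we have
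\[
\vp_t=v_t(x)+\ve\rho_t(x,w)+\xi_t,\qquad\int_E\rho_t(x,\cdot)\,\nu=0,
\]
where the following hold for some $c>0$ and all $k,l\ge0$.
\begin{enumerate}
\item[(a)] $\|\xi_t\|_{C^l}\le C_l|t|^c$.
\item[(b)] $v_t\to u$ and $\rho_t\to\gamma_{\nabla u}$ in $C^l$.
\item[(c)] There are constants $\kappa_t\to\kappa$ such that
\[
\Big\|\rho_t-\sum_{j=0}^k\ve^j\rho^{(j)}[v_t]\Big\|_{C^l}+\Big\|\sum_{j=0}^k\ve^jQ_j[v_t]-\kappa_t\Big\|_{C^l}\le C_{k,l}\,\ve^{k+1}.
\]
Here $Q_j[v]$ is a smooth function of a finite jet of $v$, and $\rho^{(j)}[v]$ is a smooth function of such a jet and of $w$. They are independent of $t$, and
\[
\rho^{(0)}[v]=\gamma_{\nabla v},\qquad Q_0[v]=W(\nabla v)\det D^2v,\qquad Q_1=0.
\]
\item[(d)] A neighborhood of $U_t(B)$ carries a free $T^m$-action which is Hamiltonian for $\omega_t$, and which preserves the metric and the complex structure up to $O(|t|^c)$ in $C^l$. Its moment map is a fibration with coisotropic fibers diffeomorphic to $Y$.
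\end{enumerate}
\end{thm}

For the families of \cite{Li2,LT} all correction terms vanish, and the error is much smaller.

\begin{cor}\label{corexp}
Suppose that $L_i=d_iL$ for all $i$. Choose $\theta$ so that $\theta|_E$ is Ricci-flat, and take $\theta_i=d_i\theta$. Then for all $l$,
\[
\|\vp_t-v_t(x)\|_{C^l}+\|W(\nabla v_t)\det D^2v_t-\kappa_t\|_{C^l}\le C_l\,e^{-c|\log|t||^{1/2}}.
\]
\end{cor}

\subsection{Overview of the proof}
The form of the expansion is that of \cite{HT,HLT}. One does not try to expand the fiber average of the potential. One proves that it is smoothly bounded, and that the rest of the potential is determined by it, order by order, through the Green operator of the fibers. Two devices in our proof have analogs in \cite{HLT}. One is a blowup argument with jet subtraction whose limit lives on the base. The other is a weighted energy argument driven by the spectral gap of the fibers.

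The starting point of \cite{HLT} is a uniform equivalence between the solution and the model. It comes from a global Schwarz lemma, which is not available here. We start instead from uniform convergence of potentials, and descend to the scale of $E$ by improving flatness. This step follows the strategy of \cite{LT}. We give a complete proof, because our fiber classes vary and our ansatz is not Ricci-flat. The oscillation estimate is obtained by integration by parts, in place of sliding paraboloids.

The main new step is the passage from the scale of $E$ to derivative bounds at scale $1$. In the model, the translations in $x$ are holomorphic and preserve the volume form. Moreover, on any K\"ahler manifold a compactly supported function satisfies $\|dd^cf\|_{L^2}=\|\Delta f\|_{L^2}$, whatever the curvature. Together with interpolation in $x$ alone, these facts bound all base derivatives of the metric. No further blowup is needed.

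\begin{rmk}
Theorem \ref{local}, on which everything rests, is local and does not use \eqref{H}. We use \eqref{H} only to identify the limit of the potentials. We do not treat arbitrary polarized degenerations, in which $E$ may be singular. We also do not give a rate for $v_t\to u$, which is a global question.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{s2} describes the local model. Section \ref{s3} proves the estimates at the scale of the fibers, and Section \ref{s4} proves the expansion. In Section \ref{s5} we establish convergence of potentials on $X_t$ and deduce the main results.

\section{The local model}\label{s2}

\subsection{Invariant metrics}
Let $E$ be a compact connected K\"ahler manifold of dimension $d\ge1$ with trivial canonical bundle. Let $\nu$ be as above, and let $\omega_E$ be a fixed K\"ahler metric. Let $\theta$ be a closed real $(1,1)$-form on $E$, and let $N_1,\dots,N_m$ be Hermitian holomorphic line bundles with curvatures $\theta_j$. Put $n=m+d$.

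The functions $x_j=\ve\log|z_j|^2$ identify the associated $(\mathbb C^*)^m$-bundle with $\R^m\times Y$, where $Y$ is the unit torus bundle. Let $J$ be the resulting complex structure. Let $d\mu$ be the product of $dx$, the Haar probability measure of $T^m$, and $\nu$. Write $\sigma(a,b)=\frac i{2\pi}\partial a\wedge\bar\partial b$, and measure pointwise norms with
\[
\hat\omega=\sum\sigma(x_j,x_j)+\ve\omega_E .
\]

Subscripts $j,k$ on functions will denote $x$-derivatives. Since $dd^cx_j=-\ve\theta_j$, for $\vp=v(x)+\ve\rho(x,w)$ we have
\begin{equation}\label{ddc}
\begin{split}
\ve\theta+dd^c\vp={}&\sum\vp_{jk}\,\sigma(x_j,x_k)+\ve\sum\tfrac i{2\pi}\big(\partial x_j\wedge\bar\partial_E\rho_j+\partial_E\rho_j\wedge\bar\partial x_j\big)\\
&+\ve\Big(\theta-\sum\vp_j\theta_j+dd^c_E\rho\Big).
\end{split}
\end{equation}
If $(\vp_{jk})$ has inverse $(\vp^{jk})$, taking a Schur complement gives
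\[
(\ve\theta+dd^c\vp)^n=\tfrac{n!}{d!}\ve^n\cM_\ve[v,\rho]\,d\mu,
\]
where
\begin{equation}\label{M}
\cM_\ve[v,\rho]\,\nu=\det(\vp_{jk})\Big(\theta-\sum\vp_j\theta_j+dd_E^c\rho-\ve\sum\vp^{jk}\sigma_E(\rho_j,\rho_k)\Big)^d .
\end{equation}

Let $\mathcal P\subset\R^m$ be the set of $p$ for which $[\theta-\sum p_j\theta_j]$ is K\"ahler. For $p\in\mathcal P$ define $\omega_p$ and $\gamma_p$ as in the Introduction, so that $\omega_p^d=W(p)\nu$. They depend smoothly on $p$ by the implicit function theorem.

\subsection{Collapsing solutions}
Call a family of tensors on $B\times Y$ \emph{negligible} if, for some $c>0$, all of its $C^l$ norms are $O(e^{-c/\ve})$. Call it \emph{tame} if each $C^l$ norm is bounded by a power of $\ve^{-1}$. The product of a negligible and a tame family is negligible.

\begin{setting}\label{set}
Let $B\subset\R^m$ be a bounded open set. Let $u\in C^\infty(B)$ satisfy $D^2u>0$, $\nabla u\in\mathcal P$ and $W(\nabla u)\det D^2u=\kappa$. For a sequence $\ve\to0$ we are given the following on $B\times Y$:
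\begin{itemize}
\item a complex structure $J'$ and a closed real $J'$-$(1,1)$-form $\theta'$, with $J'-J$ and $\theta'-\theta$ negligible;
\item a $J'$-K\"ahler metric $\omega=\ve\theta'+dd^c_{J'}\vp$ with
\begin{equation}\label{cma}
\omega^n=\tfrac{n!}{d!}\ve^n\kappa_\ve e^f d\mu,\qquad f\text{ negligible},\quad\kappa_\ve\to\kappa.
\end{equation}
\end{itemize}
We assume that $\vp\to u$ uniformly.
\end{setting}

\subsection{Sobolev inequalities}
Write $Q_s(x_1)=B_s(x_1)\times Y$, and let $\av$ denote $\mu$-averages over it. The metric $\hat\omega$ is the product of a flat metric in $x$ and a metric on $Y$ which is at most $\ve$ times a fixed one. So for $s\ge\sqrt\ve$, the inequalities of the fixed manifold $B_1\times Y$ give, with $q=\frac n{n-1}$,
\begin{equation}\label{sob}
(\av|h|^{2q})^{1/q}\le C\av(s^2|\nabla h|^2+h^2),\qquad\av|h-\av h|^2\le C\av(s^2|\nabla h|^2).
\end{equation}
The term $h^2$ can be omitted when $h$ has compact support.

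Let $\Delta$ be the Laplacian of a K\"ahler metric uniformly equivalent to $\hat\omega$. Moser iteration with cutoffs depending only on $x$ shows that
\begin{equation}\label{moser}
\Delta h\ge-b,\ b\geq0\quad\Longrightarrow\quad\sup_{Q_{s/4}}h\le C\big(\av_{Q_{s/2}}h_+^2\big)^{1/2}+Cbs^2 .
\end{equation}

\section{Estimates at the scale of the fibers}\label{s3}
In this section we work in Setting \ref{set}, and $dd^c$ refers to $J'$. Fix a compact set $K\subset B$, and a compact neighborhood $\mathcal K$ of $(\nabla u,D^2u)(K)$ among pairs $(p,A)$ with $p\in\mathcal P$ and $A>0$.

A quadratic polynomial $P(x)$ is \emph{admissible at $x_0$} if $(p,A)=(\nabla P(x_0),D^2P)$ satisfies $W(p)\det A=\kappa_\ve$. In the next two lemmas we assume $x_0\in K$ and $(p,A)\in\mathcal K$. Put
\[
\Phi_P=P+\ve\gamma_p,\qquad\omega_P=\ve\theta'+dd^c\Phi_P,\qquad h=\vp-\Phi_P.
\]
By \eqref{ddc} and \eqref{cma}, on $Q_r(x_0)$ with $r\ge\sqrt\ve$ small we have
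\begin{equation}\label{frozen}
\omega_P=\sum A_{jk}\sigma(x_j,x_k)+\ve\omega_p+O(r),\qquad\omega^n=(1+O(r))\,\omega_P^n .
\end{equation}
Here the negligible terms have been absorbed in $O(r)$.

\subsection{Decay of oscillation}
\begin{lma}\label{osc}
There are $\delta_0,\eta,r_*,C>0$ with the following property. Let $\sqrt\ve\le s$, $r\le r_*$ and $B_s(x_1)\subset B_r(x_0)$. If $\lambda:=\osc_{Q_s(x_1)}h\le\delta_0s^2$, then
\[
\osc_{Q_{s/4}(x_1)}h\le(1-\eta)\lambda+Crs^2.
\]
\end{lma}

\begin{proof}
Normalize so that $0\le h\le\lambda$ on $Q_s$. Let $a$ be the fraction of $Q_{s/2}$ on which $h\le\lambda/2$. Let $a_0>0$ be a small constant, fixed in the first case below.

\emph{Case 1: $a<a_0$.} Take a cutoff $\chi(x)$, equal to $1$ on $B_{s/4}$ and supported in $B_{s/2}$, with $|dd^c\chi|\le Cs^{-2}$. Put
\[
V=\tfrac\lambda2\chi-h,\qquad\tilde\omega=\omega_P+\tfrac\lambda2dd^c\chi .
\]
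For small $\delta_0$, the form $\tilde\omega$ is K\"ahler and uniformly equivalent to $\hat\omega$. The form $T=\sum_{j<n}\omega^j\wedge\tilde\omega^{n-1-j}$ is closed and satisfies $T\ge\tilde\omega^{n-1}$. With $\Lambda=\lambda+rs^2$, \eqref{frozen} gives
\[
-dd^cV\wedge T=\omega^n-\tilde\omega^n\le C\Lambda s^{-2}\omega_P^n .
\]
For $b\ge0$ the function $V_b=(V-b)_+$ has compact support in $Q_s$. Multiplying by it and integrating gives $\av(s^2|\nabla V_b|^2)\le C\Lambda\av V_b$.

Let $m(b)$ be the fraction of $Q_s$ on which $V>b$. By \eqref{sob} and H\"older's inequality,
\[
(b'-b)\,m(b')\le\av V_b\le C\Lambda\,m(b)^{1+1/n}\qquad(b'>b\ge 0).
\]
De Giorgi's iteration gives $\sup V\le C\Lambda\,m(0)^{1/n}\le C\Lambda a_0^{1/n}$. We fix $a_0$ so that this is at most $\Lambda/4$. Then $h\ge\lambda/4-rs^2/4$ on $Q_{s/4}$.

\emph{Case 2: $a\ge a_0$.} The arithmetic-geometric mean inequality and \eqref{frozen} give $\Delta_{\omega_P}h\ge-Cr$. So for large $C_1$, the function
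\[
H=\lambda-h+C_1r(s^2-|x-x_1|^2)
\]
is positive and $\omega_P$-superharmonic in $Q_s$. The function $G=(\log\frac{\lambda}{2H})_+$ is subharmonic, and vanishes on a fraction at least $a_0$ of $Q_{s/2}$.

Testing $\Delta_{\omega_P}H\le0$ against a squared cutoff divided by $H$ gives $\av_{Q_{s/2}}(s^2|\nabla G|^2)\le C$. The Poincar\'e inequality then gives $\av_{Q_{s/2}}G^2\le C$, and \eqref{moser} gives $G\le C$ on $Q_{s/4}$. Thus $h\le(1-\eta)\lambda+C_1rs^2$ there, for some uniform $\eta\in(0,\frac14)$.
\end{proof}

\subsection{Blowup and jet subtraction}
\begin{lma}\label{flat}
There are $0<\delta_1<\tau<\frac14$ and $C>0$ with the following property. Suppose that
\[
\delta\le\delta_1,\qquad r\le\delta_1\delta,\qquad\sqrt\ve\le\delta_1r,\qquad|\vp-\Phi_P|\le\delta r^2\ \text{ on }Q_r(x_0).
\]
Then there is $P'$, admissible at $x_0$, with $|A'-A|\le C\delta$, $|p'-p|\le C\delta r$, and
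\[
|\vp-\Phi_{P'}|\le\tfrac\delta2(\tau r)^2\quad\text{on }Q_{\tau r}(x_0).
\]
\end{lma}

\begin{proof}
Consider solutions $H$ of $A^{jk}H_{jk}=0$ on $B_{1/2}$ with $|H|\le1$ and $(p,A)\in\mathcal K$. Choose $\tau$ so that every such $H$ is within $\tau^2/4$ of its $2$-jet on $B_\tau$. Choose $C$ to exceed the resulting bounds on these jets.

If no $\delta_1$ works, there is a sequence of counterexamples along which $\delta$, $r/\delta$ and $\sqrt\ve/r$ tend to zero, and $(p,A)$ converges. Consider
\[
H(\zeta,y)=\frac{h(x_0+r\zeta,y)}{\delta r^2}\qquad\text{on }B_1\times Y.
\]
For each fixed $j$, far enough along the sequence, Lemma \ref{osc} applies at the scales $s=r/2,\dots,4^{-j}r/2$ around every point of $B_{r/2}(x_0)$. Its additive error is $O(r^3)=o(\delta r^2)$. So the oscillation of $H$ over $B_{4^{-j}/2}(\zeta)\times Y$ is at most $2(1-\eta)^j+o(1)$. Hence a subsequence converges uniformly on $B_{1/2}\times Y$ to a continuous function $H_\infty$ of $\zeta$ alone.

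Suppose a smooth function $\psi(\zeta)$ touches $H_\infty$ strictly from below. Since $Y$ is compact, $H-\psi$ has a local minimum over a nearby point. At that minimum,
\[
\omega\ge\sum(A_{jk}+\delta\psi_{jk})\sigma(x_j,x_k)+\ve\omega_p+O(r)>0.
\]
Taking determinants gives $\delta A^{jk}\psi_{jk}\le O(r)+O(\delta^2)$, so $A^{jk}\psi_{jk}\le0$ in the limit. The argument from above is the same, using $\omega>0$. Therefore $A^{jk}(H_\infty)_{jk}=0$ in the viscosity sense, and so classically.

Let $S$ be the $2$-jet of $H_\infty$ at $0$, and put
\[
P'=P+\delta r^2S\big((x-x_0)/r\big)+b|x-x_0|^2 .
\]
We have $W(p')=W(p)+O(\delta r)$ and $\det(A+\delta D^2S)=\det A+o(\delta)$. So $P'$ is admissible for some $b=o(\delta)$. Also $\ve|\gamma_{p'}-\gamma_p|\le C\ve\delta r=o(\delta r^2)$. Thus $|\vp-\Phi_{P'}|\le(\tau^2/4+o(1))\delta r^2$ on $Q_{\tau r}$, a contradiction.
\end{proof}

\subsection{Regularity at scale $\sqrt\ve$}
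\begin{prop}\label{fiber}
The following hold over compact subsets of $B$.
\begin{enumerate}
\item[(i)] $\big|\omega-\sum u_{jk}\sigma(x_j,x_k)-\ve\omega_{\nabla u}\big|\to0$ and $\vp_j\to u_j$ uniformly.
\item[(ii)] $\vp$ is tame.
\item[(iii)] Up to additive constants, the functions $\ve^{-1}\vp(x,\cdot)$ are bounded in $C^l(Y)$ for each $l$, uniformly in $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a small $\delta>0$. Choose $r_0\le\delta_1\delta$ such that $u$ is within $\delta r_0^2/2$ of its $2$-jet on $B_{r_0}(x_0)$, for all $x_0\in K$. A change of size $o(1)$ makes this jet admissible. So for small $\ve$, Lemma \ref{flat} applies at scale $r_0$.

Iterate it with $(\tau^jr_0,2^{-j}\delta)$ in place of $(r,\delta)$, until the radius falls into $[\sqrt\ve,\sqrt\ve/\delta_1)$. The total change of $(p,A)$ is $O(\delta)$, so the data stay in $\mathcal K$. Since $\delta$ is arbitrary, we obtain admissible polynomials $P$ such that, uniformly in $x_0\in K$,
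\begin{equation}\label{small}
(p,A)\to(\nabla u,D^2u)(x_0),\qquad\sup_{Q_{\sqrt\ve}(x_0)}|\vp-\Phi_P|=o(\ve).
\end{equation}

Around a point of $\{x_0\}\times Y$, unwrap the torus. Use as coordinates $\sqrt\ve\log z_j$, suitably centered, and local coordinates $w_a$ on $E$. Consider a ball of fixed size in these coordinates. On it, $J'$ converges smoothly to the standard structure, and the metrics $\ve^{-1}\omega_P$ are uniformly positive and smoothly bounded. Moreover $\omega^n/\omega_P^n\to1$ smoothly.

The implicit function theorem for the Dirichlet problem gives functions $h_0$, tending to zero smoothly, with $(\ve^{-1}\omega_P+dd^ch_0)^n=(\ve^{-1}\omega)^n$. The function $\ve^{-1}(\vp-\Phi_P)-h_0$ tends to zero uniformly. It solves a complex Monge-Amp\`ere equation of which $0$ is also a solution.

We now apply Savin's theorem \cite[Theorem 1.1]{Sa}. It concerns equations $\mathcal F(D^2h,Dh,x)=0$ which are elliptic, are uniformly elliptic and bounded in $C^2$ near $h=0$, and have $0$ as a solution. It says that a solution which is small in $L^\infty$ is small in $C^{2,\alpha}$ on a smaller ball. Together with Schauder estimates, it shows that $\ve^{-1}(\vp-\Phi_P)\to0$ smoothly in our coordinates.

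In these coordinates, smooth vector fields on $Y$ and the fields $\sqrt\ve\,\partial/\partial x_j$ have smoothly bounded coefficients. The three claims now follow from \eqref{frozen} and \eqref{small}.
\end{proof}

\section{Asymptotic expansion}\label{s4}

\subsection{Statement}
\begin{thm}\label{local}
In Setting \ref{set}, write $\vp=v(x)+\ve\rho(x,w)+\xi$. Here $v+\ve\rho$ is the $T^m$-average of $\vp$, and $\int_E\rho\,\nu=0$. Then the following hold over compact subsets of $B$.
\begin{itemize}
\item $\xi$ is negligible.
\item $v\to u$ and $\rho\to\gamma_{\nabla u}$ smoothly.
\item The estimates of Theorem \ref{main}\,(c) hold, with $\kappa_\ve$ in place of $\kappa_t$.
\end{itemize}
\end{thm}

We shrink $B$ freely during the proof. Since $\vp$ is tame, replacing $(J',\theta')$ by $(J,\theta)$ changes $\omega$ by a negligible tensor. We make this replacement. Equation \eqref{cma} and Proposition \ref{fiber} remain valid.

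\subsection{Torus invariance}
The following lemma is an estimate of Agmon type \cite{Ag}.

\begin{lma}\label{agmon}
Let $\Pi$ be either averaging over $T^m$, with $\ell=\ve$, or averaging over $Y$, with $\ell=\sqrt\ve$. Let $T$ be a closed $(n-1,n-1)$-form uniformly equivalent to $\hat\omega^{n-1}$. Suppose that $\xi$ is tame, $\Pi\xi=0$, and
\[
dd^c\xi\wedge T=(b+f)\,\ve^nd\mu,\qquad\Pi b=b,\quad f\text{ negligible}.
\]
Then $\|\xi\|_{C^l}\le C_le^{-c/\ell}$ over compact subsets of $B$, with $c>0$ independent of $l$.
\end{lma}

\begin{proof}
For a compactly supported weight $\phi(x)$,
\[
\int\sigma(\phi\xi,\phi\xi)\wedge T=\int\xi^2\sigma(\phi,\phi)\wedge T-\int\phi^2\xi\,dd^c\xi\wedge T .
\]
The term $b$ contributes zero. Since $\Pi(\phi\xi)=0$, the Poincar\'e inequality on the orbits, or on $Y$, gives
\[
\ell^{-2}\int\phi^2\xi^2d\mu\le C\int\xi^2|\nabla\phi|^2d\mu+C\int\phi^2|\xi f|\,d\mu .
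\]
Take $\phi=\chi e^{a\beta/\ell}$. Here $\chi$ and $\beta$ are cutoffs with values in $[0,1]$, $\chi=1$ near the support of $\beta$, and $\beta=1$ near the given compact set $K$.

If $a>0$ is small, the term containing $\nabla\beta$ is absorbed on the left, and $\phi^2\xi f$ is bounded. So $e^{2a/\ell}\int\xi^2$, with the integral taken near $K\times Y$, is bounded by a power of $\ve^{-1}$. We conclude by interpolating with the tame bounds of high order.
\end{proof}

Let $\bar\omega=\ve\theta+dd^c(v+\ve\rho)$ be the $T^m$-average of $\omega$. Both metrics are uniformly equivalent to $\hat\omega$. With $T=\sum_{j<n}\omega^j\wedge\bar\omega^{n-1-j}$ we have $dd^c\xi\wedge T=\omega^n-\bar\omega^n$, which is invariant up to a negligible term. By Lemma \ref{agmon}, $\xi$ is negligible.

From now on we replace $\vp$ by $v+\ve\rho$ and $\omega$ by $\bar\omega$. Again \eqref{cma} and Proposition \ref{fiber} persist.

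\subsection{Derivatives along the base}
The fields $\partial/\partial x_j$ generate the positive dilations of the $N_j$. So they are real holomorphic, and they preserve $\theta$, $d\mu$ and the coframe $(\partial x_j,\sqrt\ve\,dw_a)$. We view $\omega$ as a matrix in this coframe, and let $D$ denote differentiation in $x$. Then $D^\alpha\omega=dd^cD^\alpha\vp$ for $|\alpha|\ge1$.

\begin{prop}\label{base}
For every $k\ge0$ and every compact $K\subset B$, we have $\|D^k\omega\|_{L^2(K\times Y,\mu)}\le C$.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=0$ is Proposition \ref{fiber}\,(i). Let $k\geq1$, fix $x_0$, and put
\[
\eta=\omega-\sum u_{jl}(x_0)\sigma(x_j,x_l)-\ve\omega_{\nabla u(x_0)},
\]
so that $D\eta=D\omega$. Given $\delta\in(0,1)$, there is $r>0$ such that $|\eta|\le\delta$ on $Q_r(x_0)$ for all small $\ve$. For $r/2\le R\le r$ put $N(R)=\|D^k\omega\|_{L^2(Q_R)}$. Below, $C_k$ is independent of $r,\delta,\ve$, while $C$ is independent of $\ve$.

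Let $\psi=D^\alpha\vp$ with $|\alpha|=k$. Differentiating the logarithm of \eqref{cma} gives
\[
|\Delta_\omega\psi|\le|D^\alpha f|+C_k\sum|D^{k_1}\eta|\cdots|D^{k_s}\eta|,
\]
where the sum is over $s\ge2$ and $k_i\ge1$ with $\sum k_i=k$. For each fixed point of $Y$, the Gagliardo-Nirenberg inequality on the Euclidean ball $B_R$ bounds the $L^2(B_R)$ norm of such a product by
\[
C_k\|\eta\|_\infty^{s-1}\big(\|D^k\eta\|_{L^2(B_R)}+R^{m/2-k}\|\eta\|_\infty\big).
\]
Integrating over $Y$, we find
\begin{equation}\label{lap}
\|\Delta_\omega\psi\|_{L^2(Q_R)}\le C_k\delta N(R)+C .
\end{equation}

Next write $\psi=D^{\alpha'}\vp_j$. The components of $\nabla\psi$ are, up to constants,
\[
D^{\alpha'}\vp_{jl}\qquad\text{and}\qquad\sqrt\ve\,D^{\alpha'}\partial_E\rho_j,
\]
and their conjugates. By \eqref{ddc} these are entries of $D^{\alpha'}\omega$. The function $\psi$ itself is an entry of $D^{k-2}\omega$ if $k\ge2$, and is bounded by Proposition \ref{fiber}\,(i) if $k=1$. By induction, $\psi$ and $\nabla\psi$ are bounded in $L^2(Q_r)$.

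Let $r/2\le R'<R$, and let $\chi(x)$ be a standard cutoff between $B_{R'}$ and $B_R$. By Stokes' theorem, $\int(dd^c(\chi\psi))^2\wedge\omega^{n-2}=0$. This says that
\[
\int|dd^c(\chi\psi)|_\omega^2\,\omega^n=\int\big(\Delta_\omega(\chi\psi)\big)^2\omega^n .
\]
The metric $\omega$ is uniformly equivalent to $\hat\omega$. So using \eqref{lap} and summing over $\alpha$,
\[
N(R')\le C_k\delta N(R)+C(R-R')^{-2}.
\]
Choose $\delta$ with $C_k\delta\le\frac18$. Iterating along the radii $r-2^{-i-1}r$, $i\geq0$, gives $N(r/2)\le C$. A finite covering completes the induction.
\end{proof}

\begin{cor}\label{bdd}
The functions $v$ and $\rho$ are bounded in $C^l_{\rm loc}$ for every $l$, and $v\to u$ smoothly.
\end{cor}

\begin{proof}
The derivatives $D^{k+2}v$ are fiber averages of entries of $D^k\omega$. So they are locally bounded in $L^2$. Since $v\to u$ uniformly, the claims about $v$ follow.

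By the last block of \eqref{ddc}, $D^k(dd^c_E\rho-\sum\vp_j\theta_j)$ is locally bounded in $L^2$. So is $D^k\vp_j$, and hence so is $dd^c_ED^k\rho$. As $D^k\rho$ has mean zero on $E$, it is locally bounded in $L^2$.

All derivatives of $\rho$ along $E$ are bounded by Proposition \ref{fiber}\,(iii). Therefore $\big((-\Delta_x)^k+(-\Delta_E)^k\big)\rho$ is locally bounded in $L^2(B\times E)$ for each $k$. Elliptic regularity for this fixed operator and Sobolev embedding finish the proof.
\end{proof}

\subsection{The terms of the expansion}
Let $v$ be any smooth function with $D^2v>0$ and $p=\nabla v\in\mathcal P$. Write $\Delta_p=\tr_{\omega_p}dd^c_E$. Put $\rho^{(0)}=\gamma_p$ and $Q_0=W(p)\det D^2v$. By \eqref{M}, $\cM_0[v,\rho^{(0)}]=Q_0$, and the linearization of $\cM_0$ in $\rho$ at $\rho^{(0)}$ is $Q_0\Delta_p$.

It follows that for $j\ge1$, the coefficient of $\ve^j$ in $\cM_\ve[v,\sum\ve^i\rho^{(i)}]$ has the form $Q_0\Delta_p\rho^{(j)}+S_j$. Here $S_j$ involves only $v$ and $\rho^{(0)},\dots,\rho^{(j-1)}$. Define recursively
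\[
Q_j=\int_ES_j\,\nu,\qquad\rho^{(j)}=Q_0^{-1}\Delta_p^{-1}(Q_j-S_j),\qquad\int_E\rho^{(j)}\nu=0.
\]
These depend smoothly on a finite jet of $v$. With $\rho^{[k]}=\sum_{j\le k}\ve^j\rho^{(j)}$, we have
\begin{equation}\label{formal}
\cM_\ve[v,\rho^{[k]}]=\sum_{j\le k}\ve^jQ_j+O(\ve^{k+1}).
\end{equation}
Here and below, $O(\cdot)$ holds in every $C^l_{\rm loc}$, uniformly when $v$ stays smoothly close to $u$.

To see that $Q_1=0$, note that
\[
Q_0^{-1}S_1=\sum v^{jk}\rho^{(0)}_{jk}-\sum\rho^{(0)}_j\tr_{\omega_p}\theta_j-\sum v^{jk}\tr_{\omega_p}\sigma_E(\rho^{(0)}_j,\rho^{(0)}_k).
\]
The first sum has mean zero. Let $\dot\gamma^j=\partial\gamma_p/\partial p_j$ and $G^{jk}=\int_E\tr_{\omega_p}\sigma_E(\dot\gamma^j,\dot\gamma^k)\,\nu$. Then $\rho_j^{(0)}=\sum v_{jk}\dot\gamma^k$. Differentiating $\omega_p^d=W(p)\nu$ shows that $\tr_{\omega_p}\theta_j-\Delta_p\dot\gamma^j$ is constant on $E$. So the second and third sums have means $-\sum v_{jk}G^{jk}$ and $\sum v_{jk}G^{jk}$, and they cancel.

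\begin{proof}[End of the proof of Theorem \ref{local}]
We know that $\cM_\ve[v,\rho]-\kappa_\ve$ is negligible. Put $\omega'=\theta-\sum v_j\theta_j+dd^c_E\rho$, which is uniformly positive on $E$ by Proposition \ref{fiber}\,(i). Corollary \ref{bdd} and \eqref{M} give
\[
\det D^2v\;(\omega')^d=(\kappa_\ve+O(\ve))\,\nu.
\]
Integration over $E$ gives $Q_0=\kappa_\ve+O(\ve)$. Hence
\[
dd_E^c(\rho-\rho^{(0)})\wedge\sum_{i<d}(\omega')^i\wedge\omega_p^{d-1-i}=O(\ve).
\]
This is a uniformly elliptic equation on $E$, whose coefficients are smoothly bounded in $(x,w)$. Its solution has mean zero. Elliptic estimates, applied to it and to its $x$-derivatives, give $\rho-\rho^{(0)}=O(\ve)$. This is the case $k=0$, and it implies $\rho\to\gamma_{\nabla u}$.

Now let $k\ge1$, and suppose that $\beta=\rho-\rho^{[k]}=O(\ve^k)$. Both $\rho$ and $\rho^{[k]}$ are within $O(\ve)$ of $\rho^{(0)}$. Subtracting \eqref{formal} from the equation therefore gives
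\[
Q_0\Delta_p\beta=\kappa_\ve-\sum_{j\le k}\ve^jQ_j+O(\ve^{k+1}).
\]
Integrating over $E$ gives the estimate for $\sum\ve^jQ_j$. Inverting $\Delta_p$ then gives $\beta=O(\ve^{k+1})$, which closes the induction.
\end{proof}

\section{Proof of the main theorem}\label{s5}
We return to the notation of Section \ref{setup}. In the case of \cite{Li2}, the results of Sections \ref{s51} and \ref{s52} are essentially contained in that paper. The barrier below is a variant of Li's ansatz which accommodates varying fiber classes.

\subsection{The limiting data}\label{s51}
\begin{lma}\label{OT}
We have $\frac{n!}{d!}\int_{\Delta^\vee}W\,dp=L^n\cdot X_t$. The set $\bigcup\cR_i$ has full measure in $\Delta$, and \eqref{rma} holds on it.
\end{lma}

\begin{proof}
On the orthant $\{p_i=0\}\subset\Sigma$, let $g(p)=L_p^n\cdot L_i$ if $L_p$ is ample, and $g(p)=0$ otherwise. A derivative of order $k\le m$ of the polynomial $L_p^n\cdot L_i$ is a multiple of the product of $L_p^{n-k}$ with $k+1$ ample classes. When $L_p$ is nef, this product lies between $0$ and $CL_p^d\cdot L_0\cdots L_m=CW(p)$.

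By \eqref{H}, $g$ is therefore a compactly supported $C^m$ function. Integrating $\prod_{j\ne i}(-\partial_{p_j})g$ gives
\[
L^n\cdot L_i=\tfrac{n!}{d!}\int_{\Delta_i^\vee}W\,dp.
\]
Summing over $i$ proves the first claim.

The function $u$ exists by Brenier's theorem \cite{Vi}. At almost every $x_0$, it is twice differentiable, $\nabla u(x_0)$ lies in some $\Delta_i^\vee$, and \eqref{rma} holds. Near such a point the subdifferential $\partial u$ stays in a compact subset of $\Delta_i^\vee$.

We now argue as in \cite{FK}. The set of slopes which are subgradients at two different points is null. So $\int_{\partial u(A)}W\,dp=\kappa|A|$ for Borel sets $A$ near $x_0$. Thus the Monge-Amp\`ere measure of $u$ has density between two positive constants there. Since $D^2u(x_0)>0$, the small sections at $x_0$ are compactly contained in this neighborhood. By Caffarelli's interior theory \cite[Chapter 4]{Fi}, $u$ is strictly convex and $C^{1,\alpha}$ near $x_0$. The density $\kappa/W(\nabla u)$ is then H\"older, so $u$ is $C^{2,\alpha}$, and hence smooth, near $x_0$.
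\end{proof}

Let $\mu_t=\omega_t^n/\int\omega_t^n$ be the Calabi-Yau probability measure. We use its known asymptotics, which do not involve the polarization; see \cite{BJ} and \cite[Section 2.3]{Li2}. Namely, the pushforward of $\mu_t$ under $(x_0,\dots,x_m)$ converges weakly to the normalized Lebesgue measure $m!\,dx$ on $\Delta$.

\begin{lma}\label{chart}
Let $B\Subset\cR_i$. For small $t$ there is a diffeomorphism $U_t(B)\cong B\times Y$, compatible with $x$, under which $\omega_t$ satisfies all the conditions of Setting \ref{set}, except possibly for $\vp_t\to u$.
\end{lma}

\begin{proof}
Say $i=0$. On $U_t(B)$ we have $x_j\le-c$ for $j\geq1$, and $x_0\le-1-\sum_{j\ge1}x_j\le-c$. So $U_t(B)$ lies in a tubular neighborhood of $E$, with smooth retraction $\pi$. Send a point $y$ to the unitary parallel transport of $(F_1,\dots,F_m)(y)$ to $\pi(y)$ along the radial path. This preserves the $|F_j|$, and hence $x$.

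Near a point of $E$, take holomorphic coordinates $(F_0,\dots,F_m,w')$ on $M$. Then $U_t(B)$ is a graph over $(\log F_1,\dots,\log F_m,w')$, obtained by solving $F_0=tF/(F_1\cdots F_m)$. On this graph $t/(F_1\cdots F_m)$ and all the $F_j$ are negligible. So a smooth function on $M$ differs negligibly from its value at $(0,w')$.

In particular, our map satisfies $\log z_j=\log F_j$ and $w=w'$ up to negligible errors. Two points with the same image lie in a common chart, so the map is a diffeomorphism onto $B\times Y$. The complex structure and the form $\theta$ differ negligibly from those of the model.

By the residue formula, the holomorphic volume form of $X_t$ is a constant multiple of $\bigwedge_{j\ge1}d\log z_j\wedge\Omega_E$, up to a negligible relative error. This gives \eqref{cma} for some constants $\kappa_t$. Finally $\mu_t(U_t(B))\to m!|B|$, so
\[
\tfrac{n!}{d!}\kappa_t\to m!\,(L^n\cdot X_t).
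\]
By Lemma \ref{OT}, $\kappa_t\to\kappa$.
\end{proof}

\subsection{Convergence of the potentials}\label{s52}
We use two results from \cite[Theorems 1.3 and 3.1]{Li1}.
\begin{itemize}
\item There are $\alpha,A>0$, independent of $t$, such that $\int e^{-\alpha\psi}d\mu_t\le A$ for all $\ve\theta$-psh functions $\psi$ on $X_t$ with $\sup\psi=0$.
\item (Ko\l odziej's estimate.) If the normalized Monge-Amp\`ere measure of a K\"ahler potential satisfies such an inequality, then the oscillation of that potential is at most $C(n,\alpha,A)$.
\end{itemize}
By the Cauchy-Schwarz inequality, it follows that
\begin{equation}\label{linf}
(\ve\theta+dd^c\phi)^n=g\,\omega_t^n,\quad\|g\|_{L^2(\mu_t)}\le6\quad\Longrightarrow\quad\osc\phi\le C .
\end{equation}
In particular $\osc\vp_t\le C$.

\begin{prop}\label{c0}
For every $B\Subset\cR_i$, we have $\osc_{U_t(B)}(\vp_t-u)\to0$.
\end{prop}

\begin{proof}
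Normalize $\sup\vp_t=0$. Fix $B\Subset B'\Subset\cR_i$ and a small $s>0$. Choose $B_j\Subset\cR_j$ with $B'\subset B_i$, so large that $G=\bigcup_jU_t(B_j)$ satisfies $\mu_t(G)>1-s^{2n}$ for small $t$. The constants $C$ below are independent of $s$, and $t$ is small depending on $s$.

\emph{Step 1: a barrier.} Choose a compact set $K\subset\bigcup\Delta_j^\vee$ containing a neighborhood of each $\nabla u(\overline{B_j})$. For $p\in K$, we first extend $\gamma_p$ to a function $\tilde\gamma_p$ on $M$, smooth in $p$, such that
\[
\theta-\sum p_j\theta_j+dd^c\tilde\gamma_p>0.
\]
This is the standard construction of \cite{Sc}. Put $q=\sum|F_j|^2$. For large $A_1$, the function $\gamma_p\circ\pi+A_1q$ has the required positivity on a fixed neighborhood of $E$. Since $L_p$ is ample, there is a smooth family $\beta_p$ having this positivity on $M$. For small $a>0$, so does $\beta_p+a\log q+A_2$ on $M\setminus E$. For large $A_2$, a regularized maximum of the two functions is the desired extension.

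For $p\in\Sigma$ let $u^*(p)=\max_{x\in\Delta}(\langle p,x\rangle-u(x))$. On $X_t$ define
\[
\psi=\max\Big(\min_\Delta u-1,\ \max_{p\in K}\Big(\sum_{j=0}^mp_jx_j-u^*(p)+\ve\tilde\gamma_p\Big)\Big),
\]
where terms with $p_j=0$ are omitted from the sum. This function is continuous, and $|\psi|\le C$ because all $x_j\le0$. Each competitor is smooth and $\ve\theta$-psh where it is finite. So $\psi$ is touched from below at every point by a smooth $\ve\theta$-psh function.

Consider a point of $U_t(B_0)$, say. Let $\bar x\in\Delta$ have the same coordinates $x_1,\dots,x_m$. Then $x_0\le\bar x_0$, so $\langle p,x\rangle\le\langle p,\bar x\rangle$, with equality when $p_0=0$. The function $\langle p,\bar x\rangle-u^*(p)$ attains its maximum $u(\bar x)$ only at $p=\nabla u(\bar x)\in\Delta_0^\vee$, and this maximum is nondegenerate.

By the implicit function theorem, $\psi$ is smooth on $U_t(B_0)$. Up to a negligible error it equals $u+\ve(\gamma_{\nabla u}+O(\ve))$, where $O(\ve)$ holds in $C^\infty(B_0\times E)$. The same is true in each chamber. Using \eqref{M}, \eqref{rma} and $\kappa_t\to\kappa$, we get
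\begin{equation}\label{barrier}
\omega_\psi>0,\qquad\omega_\psi^n=(1+o(1))\,\omega_t^n\quad\text{on }G,\qquad\text{where }\omega_\psi=\ve\theta+dd^c\psi .
\end{equation}

\emph{Step 2: a global lower bound.} We use the perturbation argument familiar from stability estimates for Monge-Amp\`ere equations; cf.\ \cite{GLZ}. Let $\Psi=\psi-\vp_t$, and let $b$ be the least number with $\mu_t(\Psi\le b)\ge\sqrt s$. Then $\mu_t(\Psi<b)\le\sqrt s$.

Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ as follows. The function $\chi_1$ equals $1$ on $\{\Psi\ge b+s\}$ and is supported in $\{\Psi>b\}$. The function $\chi_2$ equals $1$ outside $G$, and $\int\chi_2\,d\mu_t\le2s^{2n}$. Put
\[
g=(1+\tfrac12\sqrt s)\chi_1+2s^{-n}\chi_2+c_0,
\]
where the constant $c_0$ makes $\int g\,d\mu_t=1$. Then $1\ge c_0\ge\frac12\sqrt s-4s^n>0$ and $\|g\|_{L^2(\mu_t)}\le6$. By Yau's theorem and \eqref{linf}, there is a K\"ahler metric $\omega_\phi=\ve\theta+dd^c\phi$ with $\omega_\phi^n=g\,\omega_t^n$ and $|\phi|\le C$.

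Let $y$ be a maximum point of $(1-s)\psi+s\phi-\vp_t$. Touching $\psi$ from below shows that $\omega_t\ge s\,\omega_\phi$ at $y$. Thus $s^ng(y)\le1$, which forces $y\in G$.

Consequently $\omega_t\ge(1-s)\omega_\psi+s\omega_\phi$ at $y$. By \eqref{barrier} and the concavity of $\det^{1/n}$,
\[
1\ge(1-s)(1+o(1))+s\,g(y)^{1/n}.
\]
For small $t$ this rules out $g(y)\ge1+\frac12\sqrt s$, so $\Psi(y)<b+s$. Since $|\phi-\psi|\le C$, we conclude that $\Psi\le b+Cs$ on $X_t$.

\emph{Step 3: a local upper bound.} The function $H=\vp_t+b-\psi$ satisfies $-Cs\le H\le C$. It is nonpositive outside a set of measure at most $\sqrt s$. On $U_t(B')$, the metric $\omega_\psi$ is uniformly equivalent to $\hat\omega$, and $\Delta_{\omega_\psi}H\ge-o(1)$ by \eqref{barrier}. Applying \eqref{moser} on balls of fixed radius gives $H\le Cs^{1/4}+o(1)$ on $U_t(B)$.

Since $\psi=u+o(1)$ there, $\limsup_{t\to0}\osc_{U_t(B)}(\vp_t-u)\le Cs^{1/4}$. Now let $s\to0$.
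\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Take smoothly bounded sets $B\Subset B'\Subset B''\Subset\cR_i$. By Lemma \ref{chart} and Proposition \ref{c0}, after subtracting constants we are in Setting \ref{set} over $B''$, along any sequence $t\to0$. Since $e^{-c/\ve}=|t|^{2c}$, Theorem \ref{local} gives (a), (b) and (c). Inserting (a) and (b) into \eqref{ddc} shows that the coefficients of $\omega_t-\omega_t^\natural$ tend to zero in every $C^l$. This answers Question \ref{q1}.

For (d), let $\bar\vp=v_t+\ve\rho_t$, and let $\bar\omega=\ve\theta+dd^c\bar\vp$ be the invariant K\"ahler form on the model. The form $\omega_t-\bar\omega$ is negligible. It is also exact, because the inclusion of $U_t(B'')$ in $M$ is homotopic to the projection to $E$. By Hodge theory on the fixed manifold with boundary $\overline{B'}\times Y$, it has a negligible primitive.

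The inverse of $\bar\omega$ is tame. So over compact subsets of $B'$, Moser's argument produces an embedding $\Theta$, negligibly close to the identity, with $\Theta^*\omega_t=\bar\omega$. Transport the $T^m$-action by $\Theta$. The new action preserves $\omega_t$, and it preserves the metric and the complex structure up to negligible errors.

Up to a constant factor, a moment map for $\bar\omega$ is $(\bar\vp_j)_{j\ne i}$. By (b) it converges smoothly to $\nabla u$. The map $\nabla u$ is an embedding of $\cR_i$, since $u$ is convex and $D^2u>0$ there. So over a neighborhood of $\nabla u(\overline B)$, the moment map is a proper submersion whose fibers are graphs over $Y$. Regular level sets of the moment map of a torus action are coisotropic. This proves (d) and answers Question \ref{q2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corexp}]
A form $\theta$ as in the statement exists by the extension in Step 1 above. With this choice, $\gamma_p=0$. By \eqref{M}, the form $\omega_v=\ve\theta+dd^cv_t$ has volume form $\frac{n!}{d!}\ve^nQ_0[v_t]\,d\mu$, whose density depends only on $x$. By (b), $\omega_v$ is uniformly equivalent to $\hat\omega$.

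Apply Lemma \ref{agmon} on a slightly larger domain, with $\ell=\sqrt\ve$, $\xi=\ve\rho_t$ and $T=\sum_{j<n}\bar\omega^j\wedge\omega_v^{n-1-j}$. It shows that $\ve\rho_t=O(e^{-c/\sqrt\ve})$ in every $C^l$. Together with (a), this bounds $\vp_t-v_t$. Inserting the bound in \eqref{M} gives the estimate for $Q_0[v_t]-\kappa_t$.
\end{proof}

\end{document}
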